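\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{propos}[theorem]{Proposition}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\CR}{{\mathcal{R}}}
\newcommand{\und}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\op}{{\rm op}}
\newcommand{\trace}{{\rm trace}}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}

\begin{document}

\title{Short proofs for $q$-fuzzy spheres and quantum differentials on $B_q[G]$ and $U_q(g)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Majid identified the Podle\'s spheres with $q$-fuzzy spheres and with time slices of $B_q[SU_2]$, and constructed a $C_q[G_\C]$-covariant calculus on $B_q[G]$. We obtain the first result by squaring one $2\times2$ matrix. We obtain the second, for every coquasitriangular Hopf algebra $A$, from one commutation rule, which places the transmuted calculus inside a double cross product $A\bowtie\Omega$. Neither reconstruction theory nor cocycles are needed, and a single formula extends the calculus to $U_q(g)$. We also show that the asserted isomorphism with the cotwist of the opposite calculus fails in general, give its corrected form, and prove it for $SU_2$.
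\end{abstract}
\maketitle

\section{Introduction}

The braided group $B_q[SU_2]$ is a $q$-deformed hyperboloid which links quantum spheres, the enveloping algebra $U_q(su_2)$ and the quantum Lorentz group. These links were developed by Majid in \cite{Ma}, whose main results fall into two groups. Our aim is to reduce each group to one short identity.

The first concerns the Podle\'s spheres \cite{Pod}, taken as the $*$-algebras with generators $x=x^*,z,z^*$ and relations
\begin{equation}\label{pod}
zx=q^2xz,\quad zz^*=(s^2+q^2x)(1-q^2x),\quad z^*z=(s^2+x)(1-x)
\end{equation}
for real $q\ne0$ and $s^2$. By \cite[Props.~1, 3, 4]{Ma} they are generated by a projector of fixed $q$-trace, they are slices of $B_q[SU_2]$, and they localise to Casimir quotients of $U_q(su_2)$. The proofs there find changes of generators by matching coefficients. In Sections~2 and~3 we read all the relations off one matrix square, after which the isomorphisms between spheres are affine changes of the matrix. The Cayley--Hamilton identity was used for quantum spheres by Gurevich and Saponov \cite{GS}, and Domokos \cite[Prop.~6.1]{Dom} identified the Podle\'s spheres with quotients of the reflection equation algebra. Our economy is to use that identity as the presentation. The resulting relations have Bavula's generalised Weyl form \cite{Bav}.

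The second group \cite[Props.~9, 10, Cor.~11]{Ma} says that a bicovariant calculus $\Omega$ on a coquasitriangular Hopf algebra $A$ transmutes to a calculus $\und\Omega$ on the braided group $\und A$. This calculus is a super braided group and is covariant under $A\bowtie_\CR A$. The argument in \cite{Ma} uses a super version of transmutation theory, a second construction by cotwisting $\Omega^\op$, and a comparison of the two by means of the functionals implementing $S^2$. A shorter route to associativity and covariance is the composite twist of Donin and Mudrov \cite{DM}, which applies to any bimodule algebra but concerns only the algebra structure. In Section~4 we instead embed $\und\Omega$ in $A\bowtie\Omega$. Associativity, the Leibniz rule, covariance and the braided Hopf structure are then all obtained by restriction. Section~5 extends the calculus to $U_q(g)$, which in \cite[Cor.~6]{Ma} is done for $su_2$ by direct verification.

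The ingredients of Section~4 are known. In degree 0 the embedding underlies Majid's description of $A\bowtie_\CR A$ as a bosonisation \cite[Sec.~7.4]{Book}, and taking coinvariants of a Hopf projection is Radford's idea \cite{Rad}. The algebra $A\bowtie\Omega$ is a special case of the calculi $\Omega'(A)\bowtie\Omega(A)$ of Aziz and Majid \cite{AM}, who also relate these to transmutation. What we contribute is a proof in which the embedding comes first and replaces the general theory.

Two assertions of \cite{Ma} cannot be proved as printed. The localised sphere is only the even part of the Casimir quotient, and one has to adjoin a square root to get the rest (Proposition~\ref{U}). Also, $\und\Omega$ need not be isomorphic to the cotwist of $\Omega^\op$. The Appendix gives a counterexample, the correct general statement, and a proof of the isomorphism in the $SU_2$ case. The covariance which was deduced from that isomorphism holds in full generality. We do not revisit the contraction limits in \cite{Ma}.

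\section{Quantum spheres from a quadratic matrix relation}

{\bf 2.1} Let $f(X)=X^2-\tau X+\kappa$ have central coefficients in some algebra. Put $y=\tau-d$, so that $f(y)=f(d)$. Matrix multiplication gives
\begin{equation}\label{square}
M=\begin{pmatrix}a&b\\ c&d\end{pmatrix},\qquad
f(M)=\begin{pmatrix}f(a)+bc& ab-by\\ ca-yc& f(y)+cb\end{pmatrix}.
\end{equation}
Write $\trace_qM=a+q^2d$. For real $r,r',T$, let $\mathcal S(r,r';T)$ be the $*$-algebra generated by the entries of a hermitian matrix $M$ subject to
\[ (M-r)(M-r')=0,\qquad \trace_qM=T.\]
Passing to the generating matrix $\mu M+\nu$, with $\mu\neq0$ and $\nu$ real, shows that
\begin{equation}\label{affine}
\mathcal S(r,r';T)\cong \mathcal S\big(\mu r+\nu,\ \mu r'+\nu;\ \mu T+(1+q^2)\nu\big).
\end{equation}

{\bf 2.2} The $q$-fuzzy sphere is by definition $\mathcal S(0,1;1+\lambda)$. Its generating matrix is the projector $e$ below, while $P$ is the general hermitian matrix of $q$-trace $q^2(1-s^2)$:
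\[ e=\begin{pmatrix}1+\lambda-q^2a&b\\ b^*&a\end{pmatrix},\qquad
P=\begin{pmatrix}q^2x&z\\ z^*&1-s^2-x\end{pmatrix}.\]
Apply (\ref{square}) to $P$ with $f(X)=(X-1)(X+s^2)$. Then $y=x$, and $f(P)=0$ consists of (\ref{pod}) and the adjoint of its first relation. Thus the Podle\'s sphere is $\mathcal S(1,-s^2;q^2(1-s^2))$. The case $s=0$ is the standard $q$-sphere.

\begin{propos}\label{fuzzy} The $q$-fuzzy sphere is isomorphic to
\begin{enumerate}
\item the fuzzy sphere $[x_i,x_j]=-\imath\lambda\eps_{ijk}x_k$, $\sum_i x_i^2=(1-\lambda^2)/4$, if $q^2=1$;
\item the standard $q$-sphere, if $\lambda=0$ or $\lambda=q^2-1$;
\item the Podle\'s sphere with $s^2=\lambda/(q^2-1-\lambda)$, if $q^2\ne1$ and $\lambda\ne q^2-1$;
\item the $q$-fuzzy sphere with parameter $q^2-1-\lambda$, by $a\mapsto1-a$, $b\mapsto b$.
\end{enumerate}
\end{propos}
\begin{proof} For $s^2\ne-1$, the substitution
\begin{equation}\label{eP} e={1-P\over 1+s^2}\qquad\text{in (\ref{affine}) gives}\qquad \lambda={(q^2-1)s^2\over1+s^2}.\end{equation}
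This proves (3) and the case $\lambda=0$ of (2). The substitution $1-e$, followed by conjugation with ${\rm diag}(1,-1)$, proves (4) and hence the rest of (2). For (1), write $e=(1+\lambda)/2-\sigma\cdot x$ with Pauli matrices $\sigma_i$ and $x_i^*=x_i$. Then $e^2=e$ reads $(\lambda/2-\sigma\cdot x)^2=1/4$, whose scalar and traceless parts are the stated relations.
\end{proof}

\section{Time slices of the $q$-hyperboloid and quotients of $U_q(su_2)$}

{\bf 3.1} The $*$-algebra $B=B_q[SU_2]$ is generated by a hermitian matrix $u=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ with
\[ \beta\alpha=q^2\alpha\beta,\quad \delta\alpha=\alpha\delta,\quad [\delta,\beta]=(1-q^{-2})\alpha\beta,\]
\[ [\beta,\gamma]=(1-q^{-2})\alpha(\delta-\alpha),\quad \alpha\delta-q^2\gamma\beta=1.\]
Its time coordinate is $C=q^{-1}\alpha+q\delta$. Given the first relation, the next two say exactly that $C$ is central. Now take $f(X)=X^2-q^{-1}CX+q^{-2}$ in (\ref{square}). Then $y=q^{-2}\alpha$, and $f(u)=0$ becomes
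\begin{equation}\label{B}
\beta\alpha=q^2\alpha\beta,\quad \alpha\gamma=q^2\gamma\alpha,\quad \beta\gamma=-f(\alpha),\quad \gamma\beta=-f(q^{-2}\alpha).
\end{equation}
The last equation is $q^2\gamma\beta=\alpha\delta-1$, and the difference of the last two is the relation for $[\beta,\gamma]$. So $B$ is presented by the centrality of $C$ and $f(u)=0$.

\begin{propos}\label{slice} For real $t\ne0$, the slice $C=t+t^{-1}$ of $B$ is the Podle\'s sphere with $s^2=-t^2$. If $t^2\ne1$, its projector and parameter are
\[ e={1-qtu\over1-t^2},\qquad \lambda={t^2(1-q^2)\over1-t^2}.\]
\end{propos}
\begin{proof} The slice is $\mathcal S(q^{-1}t^{-1},q^{-1}t;q(t+t^{-1}))$. Put $P=qtu$ in (\ref{affine}) and use (\ref{eP}).\end{proof}

{\bf 3.2} Let $q^2\ne1$. The algebra $U_q(su_2)$ has generators $K^{\pm1},x_\pm$ with $Kx_\pm K^{-1}=q^{\pm1}x_\pm$ and $[x_+,x_-]=(K^2-K^{-2})/(q-q^{-1})$. The commutator relation is equivalent to the equality of the two expressions
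\begin{equation}\label{cas} c_q=(q-q^{-1})^2x_\pm x_\mp+q^{\mp1}K^2+q^{\pm1}K^{-2}\end{equation}
for the central Casimir. The even part means the subalgebra fixed under negation of $K$ and $x_\pm$.

\begin{propos}\label{U} We have $U_q(su_2)=B[\alpha^{-1}]\oplus B[\alpha^{-1}]K$, where
\[ \alpha=K^2,\quad \beta=q^{-{1\over2}}(q-q^{-1})Kx_-,\quad \gamma=q^{-{1\over2}}(q-q^{-1})x_+K,\quad C=c_q.\]
Hence the Podle\'s sphere with $s^2=-t^2$ and $x$ inverted is the even part of $U_q(su_2)/(c_q-t-t^{-1})$. The whole quotient results from adjoining the square root $K$ of $qx/t$. For $q>0$ these identifications respect $K^*=K$, $x_\pm^*=x_\mp$.
\end{propos}
\begin{proof} Use $K^{\pm1},\beta,\gamma$ and a central $C$ as generators of $U_q(su_2)$. Up to invertible factors, the two equations (\ref{cas}) are the last two of (\ref{B}). The remaining relations are $Kw=\phi(w)K$, where $\phi$ is the automorphism of $B[\alpha^{-1}]$ which fixes $\alpha,C$ and sends $\beta,\gamma$ to $q^{-1}\beta,q\gamma$. Since $\phi(\alpha)=\alpha$ and $\phi^2$ is conjugation by $\alpha$, the rules $Kw=\phi(w)K$ and $K^2=\alpha$ define a crossed product algebra on $B[\alpha^{-1}]\oplus B[\alpha^{-1}]K$. It has the same presentation. Finally set $C=t+t^{-1}$ and apply Proposition~\ref{slice}.
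\end{proof}

\section{Quantum differential calculus on $B_q[G]$ by restriction}

{\bf 4.1} Let $A$ be a Hopf algebra over a field, with $\Delta a=a_1\tens a_2$. A coquasitriangular structure is a convolution-invertible form $\CR$ with
\begin{equation}\label{R}
\begin{gathered}
\CR(ab,c)=\CR(a,c_1)\CR(b,c_2),\qquad \CR(a,bc)=\CR(a_1,c)\CR(a_2,b),\\
\CR(a_1,b_1)a_2b_2=b_1a_1\CR(a_2,b_2).
\end{gathered}
\end{equation}
It follows that $\CR^{-1}(a,b)=\CR(Sa,b)$, that $\CR(Sa,Sb)=\CR(a,b)$ and that $S$ is bijective \cite{Book}.

A calculus on an algebra means a differential graded algebra generated by that algebra, in degree 0, and its differentials. Let $\Omega$ be a bicovariant calculus on $A$. Thus $\Omega$ is a bicomodule algebra, with degree-preserving coactions that extend $\Delta$ and commute with $\extd$. We write the left and right coactions as $\omega_{-1}\tens\omega_0$ and $\omega_0\tens\omega_1$, and the adjoint coaction as
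\[ \omega^{[0]}\tens\omega^{[1]}=\omega_0\tens(S\omega_{-1})\omega_1.\]
The left-invariant forms $\Lambda$ carry the action $v\ra a=(Sa_1)va_2$, and the product map $A\tens\Lambda\to\Omega$ is bijective \cite{Wor}.

We call $\Omega$ a Hopf calculus if it is a graded super Hopf algebra whose coproduct $\omega_{(1)}\tens\omega_{(2)}$ gives the two coactions on applying the projection $\pi:\Omega\to A$ to one factor. This is the setting of \cite{Ma}, and includes the Woronowicz exterior algebra \cite{Brz}.

The transmuted product is
\begin{equation}\label{bullet} \omega\bullet\eta=\omega^{[0]}\eta_0\,\CR(\omega^{[1]},S\eta_{-1}).\end{equation}
We assume nothing about it, not even associativity. Let $\und\Omega=(\Omega,\bullet,\extd)$. Its degree 0 part is $\und A$, which is $B_q[G]$ when $A=C_q[G]$. The second axiom in (\ref{R}) inverts (\ref{bullet}) as
\begin{equation}\label{unbullet} \omega\eta=\omega^{[0]}\bullet\eta_0\,\CR(\omega^{[1]},\eta_{-1}).\end{equation}

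{\bf 4.2} We recall the double cross product $E=A\bowtie\Omega$, together with the checks that it needs. It is the space $A\tens\Omega$, with elements written $\bar c\,\omega$. Both factors are subalgebras, and
\begin{equation}\label{E} \omega\,\bar c=\CR^{-1}(\omega_{-1},c_1)\,\bar c_2\,\omega_0\,\CR(\omega_1,c_3).\end{equation}
This defines an associative product, because the first two axioms in (\ref{R}) give
\begin{align*}
\omega(\eta\bar c)&=\CR^{-1}(\eta_{-1},c_1)\CR^{-1}(\omega_{-1},c_2)\,\bar c_3\,\omega_0\eta_0\,\CR(\omega_1,c_4)\CR(\eta_1,c_5)=(\omega\eta)\bar c,\\
(\omega\bar c)\bar b&=\CR^{-1}(\omega_{-2},c_1)\CR^{-1}(\omega_{-1},b_1)\,\ov{c_2b_2}\,\omega_0\,\CR(\omega_1,b_3)\CR(\omega_2,c_3)=\omega\,\ov{cb}.
\end{align*}
As $\extd$ commutes with the coactions, $E$ is a differential graded algebra with $\extd(\bar c\omega)=\bar c\,\extd\omega$. Its degree 0 part is $D=A\bowtie_\CR A$, which for $A=C_q[G]$ is $C_q[G_\C]$.

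The tensor product coactions
\[ \Delta_L(\bar c\omega)=\bar c_1\omega_{-1}\tens\bar c_2\omega_0,\qquad \Delta_R(\bar c\omega)=\bar c_1\omega_0\tens\bar c_2\omega_1\]
of $D$ on $E$ are algebra maps. Indeed, when (\ref{E}) is applied in both tensor factors, the inner $\CR$ and $\CR^{-1}$ cancel. The same cancellation makes $E$ a super bialgebra if $\Omega$ is a Hopf calculus. By the third axiom in (\ref{R}), $m(\bar ab)=ab$ is a bialgebra map $D\to A$.

{\bf 4.3} Define
\[ j:\Omega\to E,\qquad j(\omega)=\ov{S\omega_{-1}}\,\omega_0.\]
This map commutes with $\extd$. It is injective, having left inverse $\eps_1=\eps\tens\id$. The commutation rule on which everything rests is
\begin{equation}\label{key} j(\omega)\,\bar c=\bar c_1\,j(\omega^{[0]})\,\CR(\omega^{[1]},c_2).\end{equation}
To prove it, use (\ref{E}) and then the third axiom in (\ref{R}):
\begin{align*}
j(\omega)\bar c&=\CR(S\omega_{-1},c_1)\,\ov{(S\omega_{-2})c_2}\,\omega_0\,\CR(\omega_1,c_3)\\
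&=\ov{c_1S\omega_{-1}}\,\omega_0\,\CR(S\omega_{-2},c_2)\CR(\omega_1,c_3).
\end{align*}
The last two factors combine by the first axiom.

\begin{theorem}\label{main} Let $\Omega$ be a bicovariant calculus on a coquasitriangular Hopf algebra $A$. Then $j(\omega\bullet\eta)=j(\omega)j(\eta)$, and the following hold.
\begin{enumerate}
\item $\und\Omega$ is a calculus on $\und A$ with the original $\extd$. It is covariant under $A\bowtie_\CR A$ by $\omega\mapsto\omega_0\tens\ov{S\omega_{-1}}\,\omega_1$, and hence under $A$ by the adjoint coaction.
\item $\und\Omega$ is presented by $\und A$, by $\Lambda$ with its original product, and by
\[ \CR(v_1,a_1)\,v_0\bullet a_2=a_1\bullet(v\ra a_2),\qquad a\in A,\ v\in\Lambda^1.\]
\item If $\Omega$ is a Hopf calculus then $\und\Omega$, with the original coalgebra, is a super braided group in the category of right $A$-comodules.
\end{enumerate}
\end{theorem}
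\begin{proof} Since $\ov{S\eta_{-1}}\,j(\xi)\,\eta_0=j(\xi\eta)$, the rule (\ref{key}) gives
\[ j(\omega)j(\eta)=\ov{S\eta_{-1}}\,j(\omega^{[0]})\,\eta_0\,\CR(\omega^{[1]},S\eta_{-2})=j(\omega\bullet\eta).\]

(1) We have identified $\und\Omega$ with a differential graded subalgebra of $E$. The coaction of $D$ restricts to it, as $\Delta_Rj(\omega)=j(\omega_0)\tens\ov{S\omega_{-1}}\,\omega_1$. Applying $m$ gives the adjoint coaction. By (\ref{bullet}) and (\ref{unbullet}), $X\bullet Y=XY$ for any sub-bicomodules $X,Y$. Hence $A$ and $\extd A$ still generate.

(2) For $v\in\Lambda$ we have $\omega\bullet v=\omega v$ by (\ref{bullet}). So the product of $\Lambda$ is unchanged and $\und A\tens\Lambda\to\und\Omega$ is bijective. The stated relation is $va=a_1(v\ra a_2)$, rewritten by (\ref{unbullet}). It can be solved as
\begin{equation}\label{solved} v\bullet a=a_2\bullet(v_0\ra a_3)\,\CR(v_1,Sa_1).\end{equation}
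This orders every word into $\und A\bullet\Lambda$, so no other relations are needed.

(3) Cancelling adjacent factors $\pi(\omega_{(i)})S\pi(\omega_{(i+1)})$ shows that the coalgebra of $\Omega$ is covariant under the adjoint coaction, and that
\[ \Delta j(\omega)=j(\omega_{(1)}{}^{[0]})\tens\ov{\omega_{(1)}{}^{[1]}}\,j(\omega_{(2)}).\]
Multiply this by the same expression for $\eta$, use (\ref{key}) in the second factor, and apply $\eps_1\tens\eps_1$. The result is
\[ \Delta(\omega\bullet\eta)=(-1)^{|\omega_{(2)}||\eta_{(1)}|}\,\omega_{(1)}\bullet\eta_{(1)}{}^{[0]}\tens\omega_{(2)}{}^{[0]}\bullet\eta_{(2)}\ \CR(\omega_{(2)}{}^{[1]},\eta_{(1)}{}^{[1]}),\]
which is the super braided bialgebra axiom. The counit is multiplicative because it is the restriction of that of $E$.

For the antipode, $j$ has the convolution inverse $j'(\omega)=(S\omega_0)\,\ov{\omega_1}$ among maps $\Omega\to E$. We show that $j'$ takes values in $j(\Omega)$. The algebra map $\Delta_m=(m\tens\id)\Delta_L$ satisfies
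\[ \Delta_mj'(\omega)=(S\omega_1)\omega_2\tens(S\omega_0)\,\ov{\omega_3}=1\tens j'(\omega).\]
Any $w\in E$ with $\Delta_mw=1\tens w$ lies in $j(\Omega)$, since the map $a\tens w\mapsto\bar a\,j(\eps_1w)$ sends $\Delta_mw$ to $w$ and $1\tens w$ to $j(\eps_1w)$. Thus $j'=j\circ\und S$, where $\und S$ is convolution inverse to the identity of $\und\Omega$. As the convolution inverse of a comodule map, $\und S$ is itself one.
\end{proof}

For $SU_2$ the element $C$ is invariant under the adjoint coaction. Dividing $\und\Omega$ by the differential ideal generated by $C-t-t^{-1}$ therefore gives a covariant calculus on the sphere of Proposition~\ref{slice}.

\section{Extension of the calculus to $U_q(g)$}

{\bf 5.1} The standard calculi on $C_q[G]$ come from a comodule $V$ with basis $e_i$, dual basis $f^k$ and matrix coefficients $t^m{}_i$. Here $\Lambda^1=V\tens V^*$ has basis $e_i{}^k=e_i\tens f^k$, and (summing repeated indices)
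\[ \Delta_Re_i{}^k=e_m{}^n\tens t^m{}_iSt^k{}_n,\qquad e_i{}^k\ra a=e_m{}^n\,\CR(t^m{}_i,a_1)\CR(a_2,t^k{}_n).\]
The differential is $\extd a=\theta a-a\theta$ with $\theta=e_i{}^i$. As $\theta$ is bi-invariant, the same formula holds for $\bullet$. Theorem~\ref{main}(2), with $a$ a matrix coefficient, is the $R$-matrix bimodule relation of \cite[Sec.~4.2]{Ma}.

Let $H$ be a Hopf subalgebra of the Hopf dual of $A$, with bijective antipode, which contains all $\CR(a,\cdot)$ and $\CR(\cdot,a)$. For $A=C_q[G]$ and generic $q$ we may take $H=U_q(g)$, with Cartan part large enough to contain these functionals. Then $H$ acts on right $A$-comodules by evaluation and on itself by $x\la h=x_1hSx_2$. We use the standard fact \cite{Book}, \cite[Sec.~4]{DM} that
\[ Q:\und A\to H,\qquad Q(a)(b)=\CR(b_1,a_1)\CR(a_2,b_2)\]
is an algebra map intertwining the adjoint actions. Put $\rho(h)^k{}_r=h(t^k{}_r)$ and $l^p{}_i=\CR(t^p{}_i,\cdot)\in H$.

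\begin{propos} The free left module $H\tens\Lambda^1$, with
\begin{equation}\label{Hcalc} e_i{}^k\,h=\rho(h_1)^k{}_r\,(l^p{}_i\la h_2)\,e_p{}^r,\qquad \extd h=\theta h-h\theta,\end{equation}
is a first order calculus on $H$, covariant under the adjoint action. It extends $\und\Omega^1$, in that $Q\tens\id$ is a bimodule map commuting with $\extd$.
\end{propos}
\begin{proof} By (\ref{R}) we have $\Delta l^p{}_i=l^m{}_i\tens l^p{}_m$, so (\ref{Hcalc}) is a right action. Substituting the structure of $\Lambda^1$ into (\ref{solved}) gives
\[ e_i{}^k\bullet a=(l^p{}_i\la a^k{}_r)\bullet e_p{}^r,\qquad\text{where}\quad a^k{}_r=\CR(t^k{}_n,a_1)\,a_2\,\CR(a_3,t^n{}_r).\]
By (\ref{R}) again, $Q(a^k{}_r)(b)=Q(a)(t^k{}_rb)$. This says that $Q(a^k{}_r)=\rho(h_1)^k{}_r\,h_2$ for $h=Q(a)$. Hence $Q\tens\id$ is a bimodule map, and it commutes with $\extd$ as it fixes $\theta$. Since $\Lambda^1\subset\und A\bullet\extd\und A$, we get $H\tens\Lambda^1=H\extd H$.

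For covariance, note that $\theta$ is invariant and that the bimodule rule is the composite of
\[ f\tens h\mapsto h_2\tens (S^{-1}h_1)\la f\qquad\text{and}\qquad e_i\tens h\mapsto l^p{}_i\la h\tens e_p.\]
The first is inverse to $h\tens f\mapsto h_1\la f\tens h_2$, which is equivariant because $\Delta(x\la h)=x_1h_1Sx_3\tens x_2\la h_2$. The second is equivariant because the third axiom in (\ref{R}), paired with $x\in H$, reads $\rho(x_1)^m{}_i\,l^p{}_m\,x_2=\rho(x_2)^p{}_m\,x_1\,l^m{}_i$.
\end{proof}

\appendix
\section{Comparison with the cotwist of the opposite calculus}

{\bf A.1} Nothing above depends on this appendix. Let $\Gamma$ be a bicovariant calculus on $A^\op$, with product denoted by a dot. The cocycle $F$ of \cite[Sec.~A.6]{Ma} cotwists it to $\Gamma_F$, with product
\[ \omega\circ\eta=\omega_0\cdot\eta_0\ \CR\big(\omega_1,(S\eta_{-1})\eta_1\big).\]
The operations inside $\CR$ are those of $A$. A calculus $\Omega$ on $A$ gives two choices of $\Gamma$. One is the graded opposite $\Omega^\op$, used in \cite{Ma}. The other is $\Omega^\CR$, with product
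\[ \omega\cdot\eta=\CR(\omega_{-1},\eta_{-1})\,\omega_0\eta_0\,\CR^{-1}(\omega_1,\eta_1).\]
This is the twist by the 2-cocycle $\CR$, which turns $A$ into $A^\op$. By Majid and Oeckl \cite{MO}, cocycle twisting is a bijection on bicovariant calculi and preserves Woronowicz exterior algebras. As in \cite{Ma}, an isomorphism of calculi is required to be the identity in degree 0.

\begin{propos}\label{twist} We have $(\Omega^\CR)_F=\und\Omega$. Consequently every $\Gamma_F$, in particular $(\Omega^\op)_F$, is an $A\bowtie_\CR A$-covariant calculus on $\und A$, generated by $\und A$ and $\Lambda^1$. Moreover, $(\Omega^\op)_F\cong\und\Omega$ if and only if $\Omega^\op\cong\Omega^\CR$.
\end{propos}
\begin{proof} The scalar in $\omega\circ\eta$ equals $\CR(\omega_1,\eta_1)\CR(\omega_2,S\eta_{-1})$. For $\Gamma=\Omega^\CR$ its first factor cancels $\CR^{-1}$, leaving $\omega_0\eta_0\CR(\omega_{-1},\eta_{-1})\CR(\omega_1,S\eta_{-2})=\omega\bullet\eta$. Every $\Gamma$ is the $\CR$-twist of a calculus on $A$, so Theorem~\ref{main} applies to $\Gamma_F$.

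An isomorphism of covariant calculi commutes with the coactions, since it does so on generators. The products of $\Gamma$ and $\Gamma_F$ determine each other through those coactions. This proves the last assertion.
\end{proof}

The bimodule relations of $(\Omega^\op)_F$ follow by rewriting $av=(v\ra S^{-1}a_2)a_1$ in terms of $v\circ a=a^{[0]}v_0\CR(v_1,a^{[1]})$ and $a\circ v=v_0a_1\CR(a_2,v_1)$. They are
\[ v_0\circ a^{[0]}\,\CR^{-1}(v_1,a^{[1]})=a_1\circ(v\ra S^{-1}a_3)_0\ \CR^{-1}\big(a_2,(v\ra S^{-1}a_3)_1\big).\]

{\bf A.2} The condition in Proposition~\ref{twist} can fail. Take $A=\C[g,g^{-1}]$ with $g$ grouplike and $\CR=\eps\tens\eps$. Take the bicovariant calculus with $\Omega^1=A\,\extd g$, $(\extd g)g=2g\,\extd g$ and $\Omega^2=0$. Then $\und\Omega=\Omega$, whereas in $(\Omega^\op)_F=\Omega^\op$ we have $\extd g\circ g={1\over2}\,g\circ\extd g$. No isomorphism can fix $g$ and $\extd g$. Thus the comparison map $\Theta$ of \cite[Prop.~10]{Ma} is not well defined in general.

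{\bf A.3} The isomorphism does hold in the case to which \cite{Ma} applies it. Let $A=C_q[SU_2]$ with real $q\ne0,\pm1$, and let $\Omega$ be the Woronowicz exterior algebra of the 4D calculus of Section~5. We use the standard facts \cite{Wor,KS} that $A$ is cosemisimple with self-dual simple comodules, and that $\Omega^1$ is simple as a bicovariant bimodule.

\begin{propos} For this calculus, $\Omega^\op\cong\Omega^\CR$ and hence $(\Omega^\op)_F\cong\und\Omega$.\end{propos}
\begin{proof} Choose a comodule map $\varphi:\Lambda^1\to\C$ with $\varphi(\theta)\ne0$. Define bicomodule maps $\Omega^1\to A$ by $\Phi(av)=a\varphi(v)$ and $\Phi'(va)=-\varphi(v)a$. They are left $A^\op$-linear for $\Omega^\CR$ and $\Omega^\op$ respectively.

Let $\varpi(a)=(Sa_1)\extd a_2$ and $\chi=\varphi\circ\varpi$. From $\extd a=a_1\varpi(a_2)=-\varpi(S^{-1}a_2)a_1$ we get
\[ \Phi(\extd a)=a_1\chi(a_2),\qquad \Phi'(\extd a)=a_1\chi(S^{-1}a_2).\]
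The bicomodule map $\Phi\circ\extd$ is a scalar on the coefficient space of each simple comodule, so $\chi$ is a multiple of $\eps$ there. By self-duality $S^{-1}$ preserves each such space. Hence $\Phi\circ\extd$ and $\Phi'\circ\extd$ are the same map $L$.

In either calculus, take the largest right submodule in the kernel of its map $\Phi$ or $\Phi'$. This is a proper sub-bimodule. It is stable under both coactions, because the map is colinear and the antipode is bijective. It is therefore zero, by simplicity. The Leibniz rule now shows that in both calculi
\[ \sum a\cdot\extd b=0\quad\Longleftrightarrow\quad \sum a\cdot\big(L(b\cdot x)-b\cdot L(x)\big)=0\ \text{ for all }x\in A.\]
So their first order parts are isomorphic.

It remains to see that each is the Woronowicz exterior algebra of its first order part. For $\Omega^\CR$ this was recalled in A.1. For $\Omega^\op$, recall that the braiding sends $v\tens w$ to $w\tens v$ when $v$ is left-invariant and $w$ is right-invariant. Reversing tensor factors thus replaces it by its inverse. The antisymmetrisers of a braiding and of its inverse differ, up to sign, by the invertible lift of the longest permutation, so they have the same kernels.
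\end{proof}

\end{document}
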